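\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title[A short solution of the upper tail variational problem]
{A short solution of the variational problem for\\ upper tails in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How much entropy, relative to $p$, does a weighted graph on $n$ vertices need in order to have triangle density $(1+\delta)p^3$? Lubetzky and Zhao proved that, in units of $n^2p^2\log(1/p)$, the answer tends to $\min\{\frac12\delta^{2/3},\frac13\delta\}$ for $n^{-1/2}\ll p\ll1$ and to $\frac12\delta^{2/3}$ for $n^{-1}\ll p\ll n^{-1/2}$.

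We give a short, self-contained proof that covers both ranges at once. Instead of separating the vertices of high degree from the rest, we weight each vertex by one minus its normalized degree and apply the Cauchy--Schwarz inequality. The argument extends to cliques of any fixed size.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of the large deviation theory of the Erd\H{o}s--R\'enyi random graph $\cG_{n,p}$ grew out of a single example.

\begin{question*}
For fixed $\delta>0$, how unlikely is it that $\cG_{n,p}$ contains at least $1+\delta$ times the expected number of triangles?
\end{question*}

For $\frac{\log n}{n}\lesssim p\ll1$, Chatterjee~\cite{Cha12} and DeMarco and Kahn~\cite{DK12} found that the logarithm of this probability has order $-n^2p^2\log(1/p)$. The search for the leading constant leads to an optimization problem, as was shown by Chatterjee and Varadhan~\cite{CV11} for fixed $p$ and by Chatterjee and Dembo~\cite{CD16} for $p$ decaying as a small power of $n$.

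\begin{definition*}[Variational problem for triangles]
A \emph{weighted graph} on $[n]=\{1,\ldots,n\}$ is a symmetric function $G\colon[n]^2\to[0,1]$ that vanishes on the diagonal. Put
\[
t(G):=\frac1{n^3}\sum_{x,y,z\in[n]}G(x,y)G(y,z)G(x,z)\,,\qquad
I_p(G):=\sum_{x<y}I_p(G(x,y))\,,
\]
where $I_p(u):=u\log\frac up+(1-u)\log\frac{1-u}{1-p}$. Call $G$ \emph{feasible} if $t(G)\ge(1+\delta)p^3$, and let $\phi(n,p,\delta)$ be the infimum of $I_p(G)$ over all feasible $G$.
\end{definition*}

By~\cite{CD16}, one has $-\log\PP\big(t(\cG_{n,p})\ge(1+\delta)p^3\big)\sim\phi(n,p,\delta)$ when $n^{-1/42}\log n\le p\ll1$, and this range was later widened in~\cite{Eld18,CoD20,Aug20}. Harel, Mousset and Samotij~\cite{HMS22} determined the rate for all $\frac{\log n}n\ll p\ll1$, working with a variant of the problem in which the weights lie in $\{p,1\}$.

The purpose of this note is to give a simpler proof of the following theorem.

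\begin{theorem}[Lubetzky and Zhao~{\cite[Theorem~1.1]{LZ17}}]\label{thm:main}
For every fixed $\delta>0$,
\[
\lim_{n\to\infty}\frac{\phi(n,p,\delta)}{n^2p^2\log(1/p)}=
\begin{cases}
\min\big\{\frac12\delta^{2/3},\,\frac13\delta\big\}&\text{if }n^{-1/2}\ll p\ll1\,,\\[3pt]
\frac12\delta^{2/3}&\text{if }n^{-1}\ll p\ll n^{-1/2}\,.
\end{cases}
\]
\end{theorem}

The two constants are the costs of planting a clique and of planting a \emph{hub}, that is, a set of vertices joined to all others. A clique supplies whole triangles. A hub supplies \emph{cherries} (copies of $K_{1,2}$), which are closed by edges of weight $p$. The difficulty in the theorem is to show that the same edges cannot serve both purposes.

In~\cite{LZ17} this is done by passing to graphons and singling out the vertices whose degree exceeds a threshold. One then bounds the measure of this set, the triangles that meet it and the cherries centered outside it, and estimates the entropy on each side. These steps rely on a concavity property of $u\mapsto I_p(p+\sqrt u)$, and the range $p\ll n^{-1/2}$ calls for a new choice of threshold. The shortest proof known to us, by Bhattacharya, Ganguly, Lubetzky and Zhao~\cite[\S\S4--5]{BGLZ17}, is a condensed form of the same argument.

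Our proof does not partition the vertices. It rests on the following observation. Take a graph with edge density $m$ and cherry density $s$, and delete each vertex with probability equal to its normalized degree. On average the edge density drops by at least $2s-m^2$, whereas the triangle density drops by at most $3m^2$. Applying the usual bound on triangles in terms of edges to what survives gives
\[
t\le(m-2s+m^2)^{3/2}+3m^2
\]
(Lemma~\ref{lem:key}, where vertex weights take the place of random deletion). This inequality expresses the competition between the clique and the hub, and the trivial bound $s\le nm^2$ rules out the hub when $p\ll n^{-1/2}$. To pass from entropy to edge density we discard the small edge weights, which requires only two elementary pointwise bounds on $I_p$.

\begin{remark}\label{rem:cherries}
The proof also recovers~\cite[Remark~1.3]{LZ17}. Let $G=G_n$ be feasible with $I_p(G)\sim\phi(n,p,\delta)$, and let $s(G):=n^{-3}\sum_x\big(\sum_yG(x,y)\big)^2$. In the first range of Theorem~\ref{thm:main}, $s(G)/p^2$ tends to $1+\delta/3$ if $\delta<27/8$ and to $1$ if $\delta>27/8$. In the second range it tends to $1$.
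\end{remark}

Several ingredients are retained from~\cite{LZ17}: the two constructions, the expansion of the triangle density around the constant $p$, the Cauchy--Schwarz bound on triangles, and the closing appeal to convexity. Lemma~\ref{lem:key} takes over the role of~\cite[Lemma~3.1]{LZ17}, and its first assertion is the density form of an inequality of de~Caen~\cite{dC98}. Separating small weights from large ones is a device used by Bhattacharya, Ganguly, Shao and Zhao~\cite[\S5]{BGSZ20} for arithmetic progressions. The reweighting of the vertices is, as far as we know, new in this problem.

\subsection*{Notation and organization}
We write $f\ll g$, $f\lesssim g$ and $f\sim g$ for $f=o(g)$, $f=O(g)$ and $f/g\to1$ as $n\to\infty$, and we abbreviate $L:=\log(1/p)=I_p(1)$. A \emph{kernel} is a symmetric function $A\colon[n]^2\to\RR$, with no condition on the diagonal. The symbol $\EE$ denotes the average over independent uniform vertices $x,y,z,\ldots\in[n]$, and $\EE_y$ averages over $y$ alone. For a kernel $A$ we set $\|A\|_q:=(\EE|A(x,y)|^q)^{1/q}$ and
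\[
d_A(x):=\EE_yA(x,y)\,,\qquad s(A):=\EE\big[d_A(x)^2\big]\,,\qquad t(A):=\EE\big[A(x,y)A(y,z)A(x,z)\big]\,.
\]

The upper bound in Theorem~\ref{thm:main} is verified in~\S\ref{sec:upper} and the lower bound is proved in~\S\ref{sec:solve}; these sections use no outside results. Larger cliques are treated in~\S\ref{sec:cliques}.

\section{The clique and the hub}\label{sec:upper}

Fix $\delta'>\delta$. Begin with weight $p$ on every edge, and raise some weights to $1$ in one of two ways.
\begin{itemize}
\item If $n^{-1}\ll p\ll1$, raise the edges inside a set of $a=\lceil(\delta')^{1/3}np\rceil$ vertices. Here $1\ll a\ll n$, so counting the triangles with three or no vertices in the set gives
\[
t(G)\ge(1-o(1))\big((a/n)^3+p^3\big)\,,\quad\text{while}\quad
I_p(G)=\tbinom a2L\sim\tfrac12(\delta')^{2/3}n^2p^2L\,.
\]
\item If $n^{-1/2}\ll p\ll1$, raise the edges that meet a set of $a=\lceil\delta'np^2/3\rceil$ vertices. Again $1\ll a\ll n$, and counting the triangles with one or no vertices in the set gives
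\[
t(G)\ge(1-o(1))\big(3(a/n)p+p^3\big)\,,\quad\text{while}\quad
I_p(G)\le anL\sim\tfrac13\delta'n^2p^2L\,.
\]
\end{itemize}
In both cases $t(G)\ge(1+\delta'-o(1))p^3$, so $G$ is feasible for large $n$. Letting $n\to\infty$ and then $\delta'\downarrow\delta$ proves the upper bound in Theorem~\ref{thm:main}.

\section{Solving the variational problem}\label{sec:solve}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Any three kernels satisfy
\begin{equation}\label{eq:CS}
\big|\EE[A(x,y)B(y,z)C(x,z)]\big|\le\|A\|_2\|B\|_2\|C\|_2\,.
\end{equation}
To see this, apply Cauchy--Schwarz in the pair $(x,y)$, and then use $\big(\EE_z[B(y,z)C(x,z)]\big)^2\le\EE_z[B(y,z)^2]\,\EE_z[C(x,z)^2]$. The main step of the proof is to apply~\eqref{eq:CS} after reweighting the vertices.

\begin{lemma}\label{lem:key}
Let $U$ be a kernel with values in $[0,1]$, and let $m=\EE U$. Then $2s(U)\le m+m^2$ and
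\[
t(U)\le\big(m-2s(U)+m^2\big)^{3/2}+3m^2\,.
\]
\end{lemma}

\begin{proof}
Write $d=d_U$, so that $0\le d\le1$ and $\EE d=m$, and let
\[
V(x,y):=U(x,y)\sqrt{(1-d(x))(1-d(y))}\,.
\]
Since $\EE[U(x,y)d(x)]=s(U)$ and $\EE[U(x,y)d(x)d(y)]\le m^2$, we have
\begin{equation}\label{eq:edges}
0\le\|V\|_2^2\le\EE\big[U(x,y)(1-d(x))(1-d(y))\big]\le m-2s(U)+m^2\,.
\end{equation}
Since $(1-d(x))(1-d(y))(1-d(z))\ge1-d(x)-d(y)-d(z)$ and $0\le U\le1$, we also have
\begin{equation}\label{eq:triangles}
t(V)\ge t(U)-3\,\EE[d(x)U(y,z)]=t(U)-3m^2\,.
\end{equation}
Finally, $t(V)\le\|V\|_2^3$ by~\eqref{eq:CS}.
\end{proof}

We will also use the following two bounds, valid for small $p$ and checked in~\S\ref{sec:Ip}:
\begin{equation}\label{eq:Ip}
I_p(u)\ge
\begin{cases}
\frac12L^2(u-p)^2&\text{if }0\le u\le L^{-2}\,,\\[3pt]
(L-2\log L-1)\,u&\text{if }L^{-2}<u\le1\,.
\end{cases}
\end{equation}

Let $\gamma:=\liminf\phi(n,p,\delta)/(n^2p^2L)$, which is finite by~\S\ref{sec:upper}. Along a subsequence, choose feasible graphs $G$ with $I_p(G)=(\gamma+o(1))n^2p^2L$. Let $W$ be $G$ with its diagonal entries changed to $p$, so that $t(W)\ge(1+\delta)p^3$ and $\EE[I_p(W)]=(2\gamma+o(1))p^2L$. Write $W=p+U+R$, where
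\[
U:=(W-p)\one_{\{W>L^{-2}\}}\,,\qquad R:=(W-p)\one_{\{W\le L^{-2}\}}\,.
\]
For small $p$ we have $p<L^{-2}<1$, and hence $0\le U\le1$. Averaging each line of~\eqref{eq:Ip} over the entries to which it applies, we get
\begin{equation}\label{eq:split}
m:=\EE U\le(2\gamma+o(1))p^2\,,\qquad\|R\|_2^2\lesssim p^2/L=o(p^2)\,.
\end{equation}
In particular $\|p+U\|_2\le p+\sqrt m=O(p)$. When $t((p+U)+R)$ is expanded, every term involving $R$ is therefore $o(p^3)$ by~\eqref{eq:CS}, and so
\[
(1+\delta)p^3\le t(p+U)+o(p^3)=p^3+3p^2m+3p\,s(U)+t(U)+o(p^3)\,.
\]
By the first assertion of Lemma~\ref{lem:key}, we may pass to a further subsequence along which $s(U)/p^2\to\sigma\in[0,\gamma]$. Bound $t(U)$ by the second assertion, divide by $p^3$ and let $n\to\infty$. As $p^2m$ and $m^2$ are both $O(p^4)$, the result is
\begin{equation}\label{eq:limit}
\delta\le3\sigma+(2\gamma-2\sigma)^{3/2}\,.
\end{equation}

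The right-hand side is convex in $\sigma\in[0,\gamma]$, so it is at most the larger of its endpoint values $(2\gamma)^{3/2}$ and $3\gamma$. Thus $\gamma\ge\min\{\frac12\delta^{2/3},\frac13\delta\}$. If moreover $p\ll n^{-1/2}$, then
\begin{equation}\label{eq:nohub}
s(U)=\frac1n\sum_xd_U(x)^2\le\frac1n\Big(\sum_xd_U(x)\Big)^2=nm^2=o(p^2)\,,
\end{equation}
so $\sigma=0$, and~\eqref{eq:limit} gives $\gamma\ge\frac12\delta^{2/3}$. Together with~\S\ref{sec:upper}, this proves the theorem.\qed

\begin{proof}[Proof of Remark~\ref{rem:cherries}]
Run the argument above on any subsequence of the given graphs; the value of $\gamma$ is now known. We have $d_G=p+d_U+(d_R-p/n)$, and the term in parentheses has mean square $o(p^2)$ by~\eqref{eq:split}. Hence $s(G)=p^2+2pm+s(U)+o(p^2)$, that is, $s(G)/p^2\to1+\sigma$. In the second range $\sigma=0$. In the first range, if $\delta\ne27/8$, the right-hand side of~\eqref{eq:limit} equals $\delta$ at one endpoint of $[0,\gamma]$ and is smaller at the other. Convexity then forces $\sigma=\gamma=\delta/3$ if $\delta<27/8$, and $\sigma=0$ if $\delta>27/8$.
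\end{proof}

\subsection{The two bounds on $I_p$}\label{sec:Ip}
Suppose that $p<L^{-2}<1$. We have $I_p(p)=I_p'(p)=0$ and $I_p''(u)=\frac1{u(1-u)}\ge L^2$ on $(0,L^{-2}]$, so the first line of~\eqref{eq:Ip} follows from Taylor's theorem. For the second line, use $(1-u)\log\frac{1-u}{1-p}\ge(1-u)\log(1-u)\ge-u$ and note that $\log(u/p)\ge L-2\log L$ when $u>L^{-2}$.\qed

\section{Extension to cliques}\label{sec:cliques}

The same reweighting solves the problem for $K_k$.

\begin{definition*}[Variational problem for cliques]
For a graph $F$ with $e(F)$ edges and a kernel $A$, let $t(F,A):=\EE\prod_{ij\in E(F)}A(x_i,x_j)$. Let $\phi_k(n,p,\delta)$ be the infimum of $I_p(G)$ over the weighted graphs $G$ on $[n]$ with $t(K_k,G)\ge(1+\delta)p^{\binom k2}$.
\end{definition*}

\begin{theorem}[Lubetzky and Zhao~{\cite[Theorem~4.1]{LZ17}}]\label{thm:cliques}
For every fixed $k\ge3$ and $\delta>0$,
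\[
\lim_{n\to\infty}\frac{\phi_k(n,p,\delta)}{n^2p^{k-1}\log(1/p)}=
\begin{cases}
\min\big\{\frac12\delta^{2/k},\,\delta/k\big\}&\text{if }n^{-1/(k-1)}\ll p\ll1\,,\\[3pt]
\frac12\delta^{2/k}&\text{if }n^{-2/(k-1)}\ll p\ll n^{-1/(k-1)}\,.
\end{cases}
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:cliques}}
Put $\Delta=k-1$. As in~\cite{LZ17,BGLZ17}, we replace~\eqref{eq:CS} by Finner's generalization of H\"older's inequality~\cite[Theorem~2.1]{Fin92}, in the following form. A \emph{fractional matching} of $F$ is a function $w\colon E(F)\to[0,1]$ whose sum over the edges at any one vertex is at most $1$. For every such $w$ and all kernels $A_{ij}$,
\begin{equation}\label{eq:finner}
\Big|\EE\prod_{ij\in E(F)}A_{ij}(x_i,x_j)\Big|\le\prod_{ij\in E(F)}\|A_{ij}\|_{1/w(ij)}\,,
\end{equation}
where $\|\cdot\|_{1/0}$ is the supremum norm. If $0\le U\le1$ and $\EE U=m$, this yields the familiar estimate (compare~\cite{JOR04})
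\begin{equation}\label{eq:matching}
t(F,U)\le m^{\sum_ew(e)}\,.
\end{equation}

\begin{lemma}\label{lem:cliques}
Let $U$ be a kernel with values in $[0,1]$, and let $m=\EE U$. Then
\[
t(K_k,U)\le\big(m-2s(U)+m^2\big)^{k/2}+km^{(k+1)/2}\qquad\text{and}\qquad t(K_{1,\Delta},U)\le s(U)\,.
\]
Every other graph $F$ on $k$ vertices with at least one edge satisfies $t(F,U)\le m^{(e(F)+1)/\Delta}$.
\end{lemma}

\begin{proof}
Let $d=d_U$ and $V(x,y):=U(x,y)\big[(1-d(x))(1-d(y))\big]^{1/\Delta}$. The computations in~\eqref{eq:edges} and~\eqref{eq:triangles} now give
\[
\|V\|_\Delta^\Delta\le m-2s(U)+m^2\,,\qquad t(K_k,V)\ge t(K_k,U)-km\,t(K_{k-1},U)\,.
\]
We have $t(K_k,V)\le\|V\|_\Delta^{k\Delta/2}$ by~\eqref{eq:finner} with $w\equiv1/\Delta$, and $t(K_{k-1},U)\le m^{(k-1)/2}$ by~\eqref{eq:matching} with $w\equiv1/(k-2)$. This proves the first bound. The second holds because $t(K_{1,\Delta},U)=\EE[d^\Delta]\le\EE[d^2]$.

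For the last bound, by~\eqref{eq:matching} it suffices to improve the fractional matching $w\equiv1/\Delta$ of $F$ by a total of $1/\Delta$. Let $B$ be the set of vertices of degree less than $\Delta$ in $F$. If some edge lies inside $B$, double its weight. Otherwise $B$ is independent. It contains two vertices $b,b'$, as $F\ne K_k$. Its complement contains two vertices $a,a'$, as $F$ is neither edgeless nor $K_{1,\Delta}$, and these are adjacent to all other vertices. Double the weights of $ab$ and $a'b'$, and give $aa'$ weight zero.
\end{proof}

For the upper bound in the theorem, fix $\delta'>\delta$ and plant either a clique on $a=\lceil(\delta')^{1/k}np^{\Delta/2}\rceil$ vertices or, if $np^\Delta\to\infty$, a hub of $a=\lceil\delta'np^\Delta/k\rceil$ vertices. The copies of $K_k$ that avoid these vertices contribute $(1-o(1))p^{\binom k2}$ to $t(K_k,G)$. Those inside the clique contribute $(1-o(1))(a/n)^k$, and those with exactly one vertex in the hub contribute $(1-o(1))k(a/n)p^{\binom{k-1}2}$. Each of the last two quantities is asymptotic to $\delta'p^{\binom k2}$. The entropies are asymptotic to $\frac12(\delta')^{2/k}n^2p^\Delta L$ and $(\delta'/k)n^2p^\Delta L$ respectively, and we let $\delta'\downarrow\delta$.

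For the lower bound, define $\gamma,W,U,R,m,\sigma$ as in~\S\ref{sec:proof}, with $\phi_k$ in place of $\phi$ and $p^\Delta$ in place of $p^2$. Then~\eqref{eq:split} becomes $m\le(2\gamma+o(1))p^\Delta$ and $\|R\|_2^2=o(p^\Delta)$. Since $U$ and $|R|$ are at most $1$ and $\Delta\ge2$, it follows that $\|p+U\|_\Delta=O(p)$ and $\|R\|_\Delta=o(p)$. By~\eqref{eq:finner} with $w\equiv1/\Delta$, the terms of $t(K_k,(p+U)+R)$ involving $R$ are $o\big(p^{\binom k2}\big)$. Therefore
\[
1+\delta\le\sum_Fp^{-e(F)}\,t(F,U)+o(1)\,,
\]
where $F$ runs over all graphs on the vertex set $[k]$. The edgeless graph contributes $1$. By Lemma~\ref{lem:cliques}, every other term is $O(p)$, apart from $K_k$ and the $k$ stars $K_{1,\Delta}$, and in the limit we obtain
\[
\delta\le k\sigma+(2\gamma-2\sigma)^{k/2}\,.
\]
Convexity in $\sigma\in[0,\gamma]$ gives $\gamma\ge\min\{\frac12\delta^{2/k},\delta/k\}$. If $np^\Delta\to0$, then $s(U)\le nm^2=o(p^\Delta)$ as in~\eqref{eq:nohub}, so $\sigma=0$ and $\gamma\ge\frac12\delta^{2/k}$.\qed

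\begin{thebibliography}{99}

\bibitem{Aug20}
F.~Augeri, \emph{Nonlinear large deviation bounds with applications to Wigner matrices and sparse Erd\H{o}s--R\'enyi graphs}, Ann. Probab. \textbf{48} (2020), 2404--2448.

\bibitem{BGLZ17}
B.~B. Bhattacharya, S.~Ganguly, E.~Lubetzky and Y.~Zhao, \emph{Upper tails and independence polynomials in random graphs}, Adv. Math. \textbf{319} (2017), 313--347.

\bibitem{BGSZ20}
B.~B. Bhattacharya, S.~Ganguly, X.~Shao and Y.~Zhao, \emph{Upper tail large deviations for arithmetic progressions in a random set}, Int. Math. Res. Not. IMRN (2020), 167--213.

\bibitem{dC98}
D.~de~Caen, \emph{An upper bound on the sum of squares of degrees in a graph}, Discrete Math. \textbf{185} (1998), 245--248.

\bibitem{Cha12}
S.~Chatterjee, \emph{The missing log in large deviations for triangle counts}, Random Structures Algorithms \textbf{40} (2012), 437--451.

\bibitem{CD16}
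S.~Chatterjee and A.~Dembo, \emph{Nonlinear large deviations}, Adv. Math. \textbf{299} (2016), 396--450.

\bibitem{CV11}
S.~Chatterjee and S.~R.~S. Varadhan, \emph{The large deviation principle for the Erd\H{o}s--R\'enyi random graph}, European J. Combin. \textbf{32} (2011), 1000--1017.

\bibitem{CoD20}
N.~Cook and A.~Dembo, \emph{Large deviations of subgraph counts for sparse Erd\H{o}s--R\'enyi graphs}, Adv. Math. \textbf{373} (2020), 107289.

\bibitem{DK12}
B.~DeMarco and J.~Kahn, \emph{Upper tails for triangles}, Random Structures Algorithms \textbf{40} (2012), 452--459.

\bibitem{Eld18}
R.~Eldan, \emph{Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations}, Geom. Funct. Anal. \textbf{28} (2018), 1548--1596.

\bibitem{Fin92}
H.~Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. \textbf{20} (1992), 1893--1901.

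\bibitem{HMS22}
M.~Harel, F.~Mousset and W.~Samotij, \emph{Upper tails via high moments and entropic stability}, Duke Math. J. \textbf{171} (2022), 2089--2192.

\bibitem{JOR04}
S.~Janson, K.~Oleszkiewicz and A.~Ruci\'nski, \emph{Upper tails for subgraph counts in random graphs}, Israel J. Math. \textbf{142} (2004), 61--92.

\bibitem{LZ17}
E.~Lubetzky and Y.~Zhao, \emph{On the variational problem for upper tails in sparse random graphs}, Random Structures Algorithms \textbf{50} (2017), 420--436; arXiv:1402.6011.

\end{thebibliography}

\end{document}
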